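\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\overline{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ht}{\hat{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\title[Extension classes and L-series]{Extension classes and L-series via Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cassou-Nogu\`es, Chinburg, Erez and Taylor which expresses the ratio of two extension classes of a tame group action through a zero of an $L$-function mod $p$. The method also gives a closed formula for this zero.
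\end{abstract}

\maketitle

\section{Introduction}

When a finite group acts on a projective variety, the cohomology of the variety is an object in a derived category of modules for the group. If only two cohomology groups are non-zero, this object amounts to those two groups and one extension class. Cassou-Nogu\`es, Chinburg, Erez and Taylor \cite{CCET} discovered that over a finite field such classes detect zeros of $L$-functions. We give a simpler proof of their theorem. It rests on the observation that the extension class, read as a linear form, is a dimension shifting isomorphism in Tate cohomology.

The paper is arranged as follows. Let $k$ be a field of characteristic $p$ with $q$ elements. In Section \ref{s:two} a finite group $G$ of order divisible by $p$ acts tamely on a smooth projective variety $X$ of dimension $n$ over $\K$, and $\O_X$ has cohomology only in degrees $0$ and $n$. We write $M=H^n(X,\O_X)$ and show that the class
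$$\beta(X,G)\in\Ext^{n+1}_{\K[G]}(M,\K)=\Hom_{\K}(H_{n+1}(G,M),\K)$$
of $R\Gamma(X,\O_X)$ is an isomorphism which commutes with Frobenius. We deduce that it agrees with the class coming from \'etale cohomology.

In Section \ref{s:model} a Sylow $p$-subgroup $C$ of $G$ is assumed cyclic and $X/G$ is given a model $Y_0$ over $k$, subject to Hypothesis \ref{hyp:model}. From $Y_0$ the authors of \cite{CCET} construct a line $k\cdot\alpha(X,G)$ in $\Ext^{n+1}_{\K[C]}(M,\K)$. Their main result \cite[Theorem 3.6, Corollaries 3.7--3.9]{CCET} says that
$$\alpha(X,G)=\zeta\cdot\beta(X,G),\qquad \mu(X,G)=\zeta^{1-q}\in k^*,$$
where $\mu(X,G)$ is independent of auxiliary choices and is an eigenvalue of Frobenius. Its inverse is a zero of the numerator of the mod $p$ zeta function of $Y_0$ for odd $n$, and of the denominator of that of a model of $X$ for even $n$. We prove all of this, under the same hypotheses, in Theorem \ref{thm:main} and Corollary \ref{cor:zeta}.

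Section \ref{s:proofs} justifies the construction of $\alpha(X,G)$. This is the longest part of the argument in \cite{CCET}, the only earlier proof we know. There it requires a perfect complex representing $R\Gamma(X,\O_X)$, a diagram chase in an injective resolution, the structure of $M$ as a $\K[C]$-module, and a separate computation with linear forms for each parity of $n$. We need none of these, because the maps in question turn out to be restriction and corestriction between $G$ and $C$. Nor do we need the perfectness of the \'etale complex, through which \cite{CCET} obtains the Frobenius invariance of $\beta(X,G)$.

The tools are not new. That coherent cohomology of a tame cover is computed by cohomologically trivial modules goes back to Nakajima \cite{Nak}; see also Chinburg and Erez \cite{CE}. Shifting dimension along a complex with two cohomology groups is the classical method for free actions on spheres \cite[XVI.9]{CaE}. The statement of Proposition \ref{prop:W} is essentially contained in \cite[\S4.1]{CCET}, and that paper also uses the periodicity of the cohomology of $C$. No result of \cite{CCET} is assumed in our proofs.

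Section \ref{s:examples} is a complement. If a lift of Frobenius conjugates $C$ by $c\mapsto c^a$, we show that $\mu(X,G)=a^{\lfloor n/2\rfloor+1}$. In particular $\mu(X,G)$ lies in the prime field.

\section{Varieties with coherent cohomology in two degrees}
\label{s:two}

Fix an algebraic closure $\K$ of $k$ and a smooth irreducible projective variety $X$ over $\K$. Let $G$ be a finite group of $\K$-automorphisms of $X$ with $p\mid\#G$. We assume that the action is tame: the stabilizer $G_x$ of each closed point $x$ has order prime to $p$. Write $\pi:X\to Y=X/G$ for the quotient map.

\begin{Hypothesis}
\label{hyp:two}
The dimension of $X$ is $n\ge1$, and $H^i(X,\O_X)=0$ for $0<i<n$.
\end{Hypothesis}

Put $M=H^n(X,\O_X)$. The letter $F$ denotes the $q$-th power map on functions and all the maps it induces. It commutes with automorphisms of schemes, and is semilinear: $F(bx)=b^qF(x)$ for $b\in\K$.

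We use the following standard facts about Tate cohomology \cite[Chapters III and VI]{Brown}. Here $N$ is a $\K[G]$-module, $S$ is a subgroup of $G$, and $\Tr_S=\sum_{s\in S}s$.
\begin{enumerate}
\item[(T1)] The groups $\Ht^{-1}(S,N)$ and $\Ht^0(S,N)$ are the kernel and cokernel of $\Tr_S:N_S\to N^S$. For $i\ge1$ one has $\Ht^i=H^i$ and $\Ht^{-i-1}=H_i$. The long exact sequences of homology and cohomology join into one for $\Ht^*$, and $\Ht^*(S,N)=0$ if $N$ is projective.
\item[(T2)] On $\Ht^*(G,N)$ one has $\Cor\circ\Res=[G:S]$. In degree $-1$ the map $\Cor$ is induced by $N_S\to N_G$, and in degree $0$ the map $\Res$ is induced by $N^G\subset N^S$.
\item[(T3)] If $S$ is cyclic and $i\ge1$, the periodic resolution of $\Z$ given by a generator of $S$ identifies $H_i(S,N)$ with $\Ht^{-1}(S,N)$ for $i$ even and with $\Ht^0(S,N)$ for $i$ odd.
\end{enumerate}
All these maps are natural for additive $G$-maps of modules, such as $F$.

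A projective variety of dimension $n$ over any field is the union of $n+1$ affine open sets. Indeed, prime avoidance gives $n+1$ hypersurfaces which successively cut down the dimension, and we take their complements. Choose such a cover of $Y$, and let $A^\bullet$ be the alternating \v{C}ech complex of $\pi_*\O_X$ for this cover. It represents $R\Gamma(X,\O_X)$, so we have an exact sequence of $\K[G]$-modules
\begin{equation}
\label{eq:cech}
0\to\K\to A^0\to\cdots\to A^n\to M\to0
\end{equation}
on which $F$ acts. Its class is $\beta=\beta(X,G)\in\Ext^{n+1}_{\K[G]}(M,\K)$. Up to a universal sign this is the morphism $M\to\K[n+1]$ in the truncation triangle of $R\Gamma(X,\O_X)$. It is therefore independent of the representing complex, and is the class defined in \cite[Lemma 2.2]{CCET}.

\begin{lemma}
\label{lem:shift}
The $\K[G]$-modules $A^j$ are projective. For every subgroup $S$ and every $i\in\Z$, the connecting maps of \eqref{eq:cech} give an isomorphism
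\begin{equation}
\label{eq:shift}
\Ht^i(S,M)\xrightarrow{\ \sim\ }\Ht^{i+n+1}(S,\K).
\end{equation}
\end{lemma}

\begin{proof}
Each $A^j$ is a finite product of rings $R=\O_X(\pi^{-1}U)$ with $U\subset Y$ affine. Given a closed point $x$ of $\pi^{-1}U$, take $f\in R$ equal to $1$ at $x$ and to $0$ on the rest of its orbit. Then $(\Tr_Gf)(x)=\#G_x\ne0$. So the ideal $\Tr_G(R)$ of $R^G$ has no zero on $U$, and $\Tr_G(t)=1$ for some $t\in R$. The map $g\otimes f\mapsto g(f)$ from the free module $\K[G]\otimes_{\K}R$ to $R$ now has the equivariant section $f\mapsto\sum_g g\otimes t\,g^{-1}(f)$. Hence $R$ is projective. To get \eqref{eq:shift}, cut \eqref{eq:cech} into $n+1$ short exact sequences and apply (T1).
\end{proof}

Write $N^\vee=\Hom_{\K}(N,\K)$. If $P_\bullet$ is a free $\Z[S]$-resolution of $\Z$, the complexes $\Hom_{\K[S]}(P_\bullet\otimes N,\K)$, $\Hom_S(P_\bullet,N^\vee)$ and $((P_\bullet\otimes N)_S)^\vee$ coincide. Thus
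\begin{equation}
\label{eq:dual}
\Ext^i_{\K[S]}(N,\K)=H^i(S,N^\vee)=H_i(S,N)^\vee,
\end{equation}
naturally in $N$ and compatibly with connecting maps. From now on we regard extension classes as linear forms on homology. The operator $f\mapsto f(F(\cdot))^{1/q}$ on $M^\vee$ induces an operator $F^\vee$ on $\Ext^{n+1}_{\K[S]}(M,\K)$, written $F^{-1}$ in \cite{CCET}. On linear forms it is again given by $(F^\vee f)(x)=f(Fx)^{1/q}$.

\begin{prop}
\label{prop:beta}
Suppose that $p\mid\#S$. The restriction of $\beta$ to $S$, still written $\beta$, is an isomorphism $H_{n+1}(S,M)\to\K$, and
\begin{equation}
\label{eq:key}
\beta(Fx)=\beta(x)^q\quad\text{for all }x\in H_{n+1}(S,M).
\end{equation}
In other words, $\beta$ is a basis of $\Ext^{n+1}_{\K[S]}(M,\K)$ fixed by $F^\vee$.
\end{prop}

\begin{proof}
Up to sign, the class of \eqref{eq:cech} is the image of $\mathrm{id}_{\K}$ under the $n+1$ connecting maps for $\Ext^*_{\K[S]}(-,\K)$. By \eqref{eq:dual}, $\pm\beta$ is thus the composite of the connecting maps in homology,
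$$H_{n+1}(S,M)\to\cdots\to H_0(S,\K)=\K.$$
Since $\Tr_S$ kills $\K$, we have $H_0(S,\K)=\Ht^{-1}(S,\K)$, and this composite is the isomorphism \eqref{eq:shift} for $i=-n-2$. It commutes with $F$ because $F$ is an additive $G$-endomorphism of \eqref{eq:cech}.
\end{proof}

The next result, which is \cite[Theorem 2.9]{CCET} in our setting, explains why $k\cdot\beta$ is called the \'etale line. It is not used later. We need one fact of semilinear algebra \cite[\S1]{Katz}: if $F$ is a semilinear endomorphism of a finite dimensional $\K$-space $N$, then $F-1$ is surjective and $N=(\K\otimes_kN^F)\oplus N_\eta$, where $N_\eta$ is the kernel of a high power of $F$.

\begin{thm}
\label{thm:etale}
The complex $R\Gamma_{et}(X,k)$ has cohomology only in degrees $0$ and $n$. Let $\gamma(X,G)$ be its extension class. The inclusion of sheaves $k\to\mathbb{G}_a$ induces an isomorphism
$$\Ext^{n+1}_{\K[G]}(M,\K)\to\K\otimes_k\Ext^{n+1}_{k[G]}(H^n_{et}(X,k),k)$$
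which takes $\beta$ to $1\otimes\gamma(X,G)$.
\end{thm}

\begin{proof}
The Artin--Schreier sequence $0\to k\to\mathbb{G}_a\xrightarrow{F-1}\mathbb{G}_a\to0$ and the surjectivity of $F-1$ give $H^i_{et}(X,k)=H^i(X,\O_X)^F$. So the morphism $\K\otimes_kR\Gamma_{et}(X,k)\to R\Gamma(X,\O_X)$ induces the identity on $H^0$ and the inclusion $j:\K\otimes_kM^F\to M$ on $H^n$. Functoriality of the truncation triangle gives $j^*\beta=1\otimes\gamma(X,G)$. By Proposition \ref{prop:beta}, $F$ is injective on $H_{n+1}(G,M)$. It is nilpotent on the direct summand $H_{n+1}(G,M_\eta)$, which must then vanish. Hence $j^*$ is an isomorphism.
\end{proof}

\section{The extension class attached to a model}
\label{s:model}

We keep Hypothesis \ref{hyp:two} and add the remaining assumptions of \cite[Hypothesis 3.1]{CCET}.

\begin{Hypothesis}
\label{hyp:model}
A Sylow $p$-subgroup $C$ of $G$ is cyclic, and both $H^n(G,\K)$ and $H^{n+1}(G,\K)$ have dimension one. We are given a smooth projective variety $Y_0$ over $k$ with $Y=\K\otimes_kY_0$, such that $X\to Y_0$ is Galois.
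\end{Hypothesis}

The profinite group $\Gamma=\Gal(\K(X)/k(Y_0))$ acts on $X$, and $\Gamma/G=\Gal(\K/k)=\hat{\Z}$. Let $\phi\in\Gamma$ be any lift of the automorphism $b\mapsto b^q$ of $\K$. It defines a continuous section $\hat{\Z}\to\Gamma$. Let $X_0$ be the quotient of $X$ by the image of this section. Galois descent for the algebra $\pi_*\O_X$ shows that $X_0$ is finite over $Y_0$ and that $X=\K\otimes_kX_0$. In particular $X_0$ is smooth and projective over $k$, and
\begin{equation}
\label{eq:descent}
M=\K\otimes_kH^n(X_0,\O_{X_0}),\qquad M^\Gamma\subset M^\phi=H^n(X_0,\O_{X_0}).
\end{equation}

Let $W$ and $W'$ be the kernel and cokernel of the pullback map
\begin{equation}
\label{eq:pull}
H^n(Y_0,\O_{Y_0})\to M^\Gamma.
\end{equation}
They are $k$-vector spaces on which $F$ acts linearly. The class $\alpha(X,G)$ is defined by means of two propositions, whose proofs are postponed to Section \ref{s:proofs}.

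\begin{prop}
\label{prop:W}
The trace $\pi_*\O_X\to\O_Y$ identifies $M_G$ with $H^n(Y,\O_Y)$, and \eqref{eq:pull} becomes $\Tr_G:M_G\to M^G$ after tensoring with $\K$. Thus
$$\K\otimes_kW=\Ht^{-1}(G,M),\qquad\K\otimes_kW'=\Ht^0(G,M),$$
compatibly with $F$. Both spaces have dimension one.
\end{prop}

Put $V=W$ if $n$ is odd and $V=W'$ if $n$ is even, and let $\overline V=\K\otimes_kV$. We have maps of $\K[C]$-modules
$$M\xrightarrow{\ u\ }H^n(Y,\O_Y)\xleftarrow{\ v\ }\overline V\quad(n\text{ odd}),\qquad
M\xleftarrow{\ u\ }M^G\xrightarrow{\ v\ }\overline V\quad(n\text{ even}).$$
For odd $n$ these are the trace and the inclusion; for even $n$ they are the inclusion and the projection. Write $E(N)=\Ext^{n+1}_{\K[C]}(N,\K)$, and let $u^*$, $v^*$ be the maps induced on $E$. If $C$ acts trivially on $N$, then (T3) gives $H_{n+1}(C,N)=N$ and so $E(N)=N^\vee$. The same holds over $k$, so the $k$-line $\Ext^{n+1}_{k[C]}(V,k)$ in $E(\overline V)$ is $\Hom_k(V,k)$.

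\begin{prop}
\label{prop:theta}
There is a $\K$-linear isomorphism $\theta:\overline V\to H_{n+1}(C,M)$, commuting with $F$, whose transpose $\theta^\vee:E(M)\to E(\overline V)$ has the following property.
\begin{enumerate}
\item[a.] If $n$ is odd, $u^*$ and $v^*$ are surjective and $v^*=\theta^\vee\circ u^*$.
\item[b.] If $n$ is even, $u^*$ and $v^*$ are injective and $u^*=v^*\circ\theta^\vee$.
\end{enumerate}
\end{prop}

So $u^*$ and $v^*$ are surjections with the same kernel, or injections with the same image, and $\theta^\vee$ is the isomorphism they determine. This is the isomorphism of \cite[Propositions 3.4 and 3.5]{CCET}. The line $L_0$ of that paper is by definition the inverse image under it of $\Ext^{n+1}_{k[C]}(V,k)$, that is,
$$L_0=\{f\in E(M):f(\theta V)\subset k\}.$$

\begin{thm}
\label{thm:main}
Let $\alpha=\alpha(X,G)$ be a $k$-basis of $L_0$. Then $\alpha=\zeta\cdot\beta$ for a unique $\zeta\in\K^*$, whose class modulo $k^*$ does not depend on $\alpha$. The number
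$$\mu(X,G)=\zeta^{1-q}$$
is the scalar by which $F$ acts on $V$, and also the scalar by which $F^\vee$ acts on $L_0$. In particular it lies in $k^*$ and depends on neither $\alpha$ nor $C$.
\end{thm}

\begin{proof}
The first assertion holds because $\beta$ is a basis of $E(M)$, by Proposition \ref{prop:beta}. Let $\lambda\in k$ be the scalar by which $F$ acts on the $k$-line $V$, and choose $x\in\theta V$ with $\alpha(x)=1$. Then $Fx=\lambda x$ and $\beta(x)=\zeta^{-1}$, so \eqref{eq:key} reads
$$\lambda\zeta^{-1}=\zeta^{-q}.$$
Hence $\lambda=\zeta^{1-q}$. Finally $(F^\vee\alpha)(x)=\alpha(\lambda x)^{1/q}=\lambda$, so $F^\vee\alpha=\lambda\alpha$.
\end{proof}

For a smooth projective variety $Z$ over $k$ and $j\in\{0,1\}$, put
$$\zeta_j(Z/k,T)=\prod_{i\equiv j\bmod2}\det\bigl(1-FT\mid H^i(Z,\O_Z)\bigr).$$
Katz's congruence formula \cite[3.1]{Katz} states that the zeta function of $Z$ reduces modulo $p$ to $\zeta_1(Z/k,T)/\zeta_0(Z/k,T)$. As in \cite{CCET}, the words numerator and denominator refer to these two polynomials, which need not be coprime.

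\begin{cor}
\label{cor:zeta}
The number $\mu(X,G)^{-1}$ is a zero of $\zeta_1(Y_0/k,T)$ when $n$ is odd. When $n$ is even it is a zero of $\zeta_0(X_0/k,T)$, for every choice of $\phi$.
\end{cor}

\begin{proof}
The line $W$ is an $F$-stable subspace of $H^n(Y_0,\O_{Y_0})$. The line $W'$ is an $F$-equivariant subquotient of $H^n(X_0,\O_{X_0})$, by \eqref{eq:descent}. So $\mu(X,G)$ is an eigenvalue of $F$ on the first space for odd $n$, and on the second for even $n$.
\end{proof}

\section{Proof of Propositions \ref{prop:W} and \ref{prop:theta}}
\label{s:proofs}

\subsection{Proof of Proposition \ref{prop:W}}
By Lemma \ref{lem:shift} and (T1), the trace is an isomorphism from $(A^\bullet)_G$ to $(A^\bullet)^G$, which is the \v{C}ech complex of $\O_Y$. Taking coinvariants is right exact, so on $H^n$ this gives $M_G\cong H^n(Y,\O_Y)$. Under this identification the pullback $H^n(Y,\O_Y)\to M^G$ is $\Tr_G$.

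The subspace $M^G$ of $M=\K\otimes_kH^n(X_0,\O_{X_0})$ is stable under $\Gal(\K/k)$, as $G$ is normal in $\Gamma$. By Galois descent $M^G=\K\otimes_kM^\Gamma$. The pullback above is therefore the tensor product of \eqref{eq:pull} with $\K$. Its kernel and cokernel are $\Ht^{-1}(G,M)$ and $\Ht^0(G,M)$, and all the maps used commute with $F$. By \eqref{eq:shift} these two groups are isomorphic to $H^n(G,\K)$ and $H^{n+1}(G,\K)$, which are lines by Hypothesis \ref{hyp:model}. \qed

\subsection{Proof of Proposition \ref{prop:theta}}
Let $\epsilon=-1$ if $n$ is odd and $\epsilon=0$ if $n$ is even. By (T3) we have $H_{n+1}(C,-)=\Ht^\epsilon(C,-)$, so $u^*$ and $v^*$ are the transposes of the maps $u_*$ and $v_*$ induced on $\Ht^\epsilon(C,-)$. Here $v_*=v$, since $C$ acts trivially on the source and target of $v$.

The spaces $\Ht^\epsilon(G,M)=\overline V$ and $\Ht^\epsilon(C,M)=H_{n+1}(C,M)$ are lines, by Propositions \ref{prop:W} and \ref{prop:beta}. As $\Cor\circ\Res=[G:C]$ is prime to $p$, the maps $\Res$ and $\Cor$ between these lines are isomorphisms. Both commute with $F$.

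If $n$ is odd, $u$ is the projection $M\to M_G$, so (T2) says that $u_*=v\circ\Cor$. The map $v$ is injective, and we take $\theta=\Cor^{-1}$. If $n$ is even, $u$ is the inclusion $M^G\to M$, so (T2) says that $u_*=\Res\circ\,v$. The map $v$ is surjective, and we take $\theta=\Res$. Transposing gives (a) and (b). \qed

\section{A closed formula and examples}
\label{s:examples}

We let $\Gamma$ act on functions on the left. Since the Sylow $p$-subgroups of $G$ are conjugate, we may multiply $\phi$ by an element of $G$ so that it normalizes $C$. Then $\phi c\phi^{-1}=c^a$ for all $c\in C$, for some integer $a$ prime to $p$.

\begin{prop}
\label{prop:formula}
Under Hypotheses \ref{hyp:two} and \ref{hyp:model} one has $\mu(X,G)=a^r$ in $\Fp^*$, where $r=\lfloor n/2\rfloor+1$.
\end{prop}

\begin{proof}
Take the affine cover of $Y$ to come from $Y_0$, so that $\Gamma$ acts on \eqref{eq:cech}. We have $\epsilon+n+1=2r-1$. Dimension shifting and restriction give an injection
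$$\overline V=\Ht^\epsilon(G,M)\cong H^{2r-1}(G,\K)\to H^{2r-1}(C,\K)=\K\otimes_{\Fp}H^{2r-1}(C,\Fp).$$
It commutes with $F$. It also commutes with $\phi$, acting both on the coefficients and by conjugation on the groups.

The action on the last term is found by a standard calculation (compare \cite{Swan}). Choose generators $\chi$ of $H^1(C,\Fp)=\Hom(C,\Fp)$ and $\psi$ of $H^2(C,\Z)=\Hom(C,\mathbb{Q}/\Z)$. Cup product with $\psi$ is a periodicity isomorphism, so $e=\chi\cup\psi^{r-1}$ is a basis of $H^{2r-1}(C,\Fp)$. Now $\phi$ acts on $\chi$ and $\psi$ by composition with $c\mapsto\phi^{-1}c\phi$, that is, by $a^{-1}$. Thus $\phi e=a^{-r}e$, while $Fe=e$. Both operators are semilinear, so $F=a^r\phi$ on $\K e$ and hence on $\overline V$. Since $\phi$ fixes $V$ pointwise, $F$ acts on $V$ by $a^r$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{Example}
Suppose that $X$ has a model over $k$ on which every element of $G$ is defined, and that $Y_0$ is the quotient of this model by $G$. Then we can take $a=1$. So $\mu(X,G)=1$, and $L_0$ is the \'etale line. This applies to the hypersurfaces of \cite[\S5]{CCET} with their natural models over $\Fp$.
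\end{Example}

\begin{Example}
Let $X_0$ be an ordinary elliptic curve over $k$, and let $G=X_0[p](\K)$ act on $X$ by translations. This subgroup is Galois stable, so it defines a quotient $Y_0$ of $X_0$ over $k$. Here $V=H^1(Y_0,\O_{Y_0})$, so for $k=\Fp$ the number $\mu(X,G)$ is the Hasse invariant of $Y_0$, as noted in \cite[Example 3.11]{CCET}. Proposition \ref{prop:formula} recovers the classical fact that this is the scalar by which Frobenius acts on the points of order $p$. For odd $p$, a quadratic twist of $X_0$ leaves $(X,G)$ unchanged and replaces $a$ by $-a$. Thus $\mu(X,G)$ does depend on the model $Y_0$, which the notation suppresses.
\end{Example}

\end{document}
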